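\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dF}{d_{\mathcal F}}
\newcommand{\dS}{d_{\mathcal S}}
\DeclareMathOperator{\prc}{prc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\opn}{open}
\DeclareMathOperator{\rch}{reach}

\title{Approximating the Shortcut Fr\'echet Distance\\ of Arbitrary Curves in Subquadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shortcut Fr\'echet distance is a noise-tolerant variant of the Fr\'echet distance in which any number of subcurves of one curve may be replaced by line segments. It is NP-hard to compute. For general curves with $n$ vertices, the best previous algorithms solve the decision problem up to a factor $3+\eps$ in near-quadratic time, and near-linear time was known only for $c$-packed curves. We prove the following results for arbitrary polygonal curves: (i) there is a $(3+\eps)$-approximate decider with running time $O(n\log^2 n)$ in any fixed dimension; (ii) in the plane, there is a $(1+\eps)$-approximate decider with running time $O(n^{3/2+\gamma})$ for any $\gamma>0$, up to a factor polynomial in $1/\eps$ and the logarithm of the spread; (iii) detecting a negative triangle in an $N$-vertex graph reduces to $1.001$-approximating the distance of two planar curves with $O(N^2)$ vertices. In particular, the exponent $3/2$ is optimal for combinatorial algorithms under the Boolean matrix multiplication hypothesis. For integer coordinates, both deciders also yield approximations of the distance itself. In contrast, under SETH the ordinary Fr\'echet distance has no strongly subquadratic approximation with any factor below $3$.
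\end{abstract}

\section{Introduction}

The Fr\'echet distance compares two curves by the shortest leash with which both can be traversed from start to end. Since it is a bottleneck measure, one outlier can determine its value. Driemel and Har-Peled~\cite{DH} therefore proposed the \emph{shortcut Fr\'echet distance}, in which parts of the noisy curve may be replaced by straight segments before the curves are compared.

The approximability of the ordinary Fr\'echet distance is by now well studied. It can be computed in near-quadratic time~\cite{AG}. Assuming the Strong Exponential Time Hypothesis (SETH), no strongly subquadratic algorithm achieves a factor below $3$~\cite{Bri,BOS}. Following Cheng, Huang and Zhang~\cite{CHZ}, recent algorithms achieve the factor $3+\eps$ in $\widetilde O(n^{5/3})$ time~\cite{HO}, and a constant factor depending on $\gamma$ in $O(n^{1+\gamma})$ time~\cite{HWZ}. The shortcut variant has looked harder in every respect. It is NP-hard~\cite{BDS}, no published algorithm beats the factor $3$, and even for this factor no subquadratic algorithm was known for general curves.

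\subparagraph{Our contribution}
We show that, as far as approximation is concerned, shortcuts make the problem easier. The factor $3+\eps$ can be achieved in near-linear time with no input assumption. In the plane, the factor $1+\eps$ can be achieved in time roughly $n^{3/2}$. A matching reduction from Negative Triangle explains this exponent.

\subparagraph{Previous work}
Driemel and Har-Peled~\cite{DH} gave a near-linear time $(3+\eps)$-approximation for $c$-packed curves when shortcuts must join vertices. They asked for better factors and for extensions to unrestricted shortcuts. Buchin, Driemel and Speckmann~\cite{BDS} proved the unrestricted problem NP-hard and gave a $3$-approximate decider with running time $O(n^3\log n)$. They left open how to pass from the decision problem to the value. Conradi and Driemel~\cite{CD} studied the case of at most $k$ shortcuts. For fixed $\eps$, their $(3+\eps)$-approximate decider takes $O(kn^2\log^2n)$ time, and $O(kcn\log^2 n)$ time for $c$-packed curves. Their technique also gives near-quadratic time when the number of shortcuts is unbounded. Avraham, Filtser, Kaplan, Katz and Sharir~\cite{AFKKS} gave subquadratic algorithms for discrete and semi-continuous variants, in which the shortcut segments themselves need not be matched to anything.

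\subsection{Basic definitions}

\begin{definition}[Fr\'echet distance]
The Fr\'echet distance $\dF(P,P')$ of two curves is the infimum of $\max_t\|P(f(t))-P'(g(t))\|$ over all continuous non-decreasing surjections $f,g$ from $[0,1]$ onto their domains.
\end{definition}

\begin{definition}[Shortcut Fr\'echet distance]
A shortcut curve of a polygonal curve $B$ is obtained by replacing finitely many non-overlapping subcurves by the segments joining their endpoints. The distance $\dS(T,B)$ is the smallest Fr\'echet distance between the target curve $T$ and a shortcut curve of the base curve $B$. In the vertex-restricted variant, shortcuts must start and end at vertices of $B$.
\end{definition}

Throughout, $n$ is the total number of vertices. An \emph{$\alpha$-approximate decider} receives $\delta>0$ and either accepts, asserting $\dS(T,B)\le\alpha\delta$, or rejects, asserting $\dS(T,B)>\delta$. The assertion must be correct. Our algorithms are deterministic, run on the real RAM with algebraic operations of constant degree, and apply to both the unrestricted and the vertex-restricted variant.

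\subsection{Overview of this paper}

In Section~\ref{sec:greedy} we remove the packedness assumption from the near-linear time algorithms.

\begin{theorem}\label{thm:greedy}
For fixed $d$ and $\eps>0$, there is a $(3+\eps)$-approximate decider for polygonal curves in $\R^d$ with running time $O(n\log^2n)$.
\end{theorem}

The algorithm is greedy, like the one-sided decider of~\cite{AFKKS}. It never builds the free-space diagram: by the monotonicity of shortcut prices from~\cite{DH}, it suffices to remember a single position on $T$. Our main result is proved in Sections~\ref{sec:scheme} and~\ref{sec:ds}. Let $\Phi=2+\lambda_T/\delta$, where $\lambda_T$ is the length of the longest edge of $T$.

\begin{theorem}\label{thm:scheme}
For every fixed $\gamma>0$ and all $0<\eps\le1$, there is a $(1+\eps)$-approximate decider for polygonal curves in the plane with running time $O(n^{3/2+\gamma})\cdot(\eps^{-1}\log\Phi)^{O(1)}$. In any fixed dimension $d$, the same holds with $3/2+\gamma$ replaced by $2-\Omega(1/d)$.
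\end{theorem}

We group the possible endpoints of shortcuts into near-linearly many classes that depend only on $T$. For each class, only the earliest point of $B$ at which it can be reached matters. A data structure on $B$ finds this point in roughly $\sqrt n$ time. Section~\ref{sec:value} turns the deciders into approximation algorithms.

\begin{corollary}\label{cor:value}
Let all coordinates be integers of absolute value at most $U\ge2$. For fixed $d$ and $\eps$, one can $(3+\eps)$-approximate $\dS(T,B)$ in $O(n\log^2n\log\log(nU))$ time. In the plane, one can $(1+\eps)$-approximate it in $O(n^{3/2+\gamma})\cdot(\eps^{-1}\log U)^{O(1)}$ time.
\end{corollary}

In Section~\ref{sec:hard} we prove a lower bound for the unrestricted variant. It uses the twists introduced in~\cite{BDS}.

\begin{theorem}\label{thm:hard}
Negative Triangle on $N$ vertices with polynomially bounded integer weights reduces in $\widetilde O(N^2)$ time to $1.001$-approximating $\dS(T,B)$ for one pair of planar curves with $O(N^2)$ vertices and polynomially bounded integer coordinates.
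\end{theorem}

Thus running time $O(n^\beta)$ would give $\widetilde O(N^{2\beta})$ for Negative Triangle, and hence for triangle detection. A combinatorial algorithm with $\beta<3/2$ would give truly subcubic combinatorial Boolean matrix multiplication~\cite{VW}. Our algorithm is combinatorial, so in this sense its exponent is optimal. For algebraic algorithms a small gap remains. Alman and Vassilevska Williams~\cite{AV} recently broke the cubic barrier for Negative Triangle, and subsequent work gives $O(N^{2.993})$~\cite{EZ}. Any $\beta\le1.49$ would improve on that bound.

We note that the number of shortcuts has to be unbounded for Theorem~\ref{thm:scheme}. Under SETH, the theorem cannot hold for an arbitrary budget of $k$ shortcuts, since $k=0$ is the ordinary Fr\'echet distance.

\section{Preliminaries}

We parameterize $T$ by arc length over $[0,\xi]$. Its vertices are $v_i=T(\xi_i)$ and its edges are $e_i=T[\xi_{i-1},\xi_i]$. We assume $\xi>0$, as otherwise only the endpoints of $B$ matter. We view $B$ as a sequence of directed segments $f_1,\dots,f_m$. These are its edges or, in the vertex-restricted variant, its vertices. The segment $f_j$ is traversed linearly during the \emph{time} interval $[2j-1,2j]$, and $B(y)$ is the point at time $y$.

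\begin{definition}[Anchors, tunnels and chains]
An anchor is a pair $(x,p)\in[0,\xi]\times\R^d$. It is $\delta$-feasible if $\|p-T(x)\|\le\delta$. Anchors $a=(x,p)$ and $b=(x',q)$ with $x\le x'$ form a tunnel of price $\prc(a,b)=\dF(T[x,x'],\overline{pq})$. A chain is a sequence $(x_0,y_0)=(0,1),(x_1,y_1),\dots$ of positions and times that is non-decreasing in both coordinates. Its price is the largest price of a tunnel between consecutive anchors $(x_t,B(y_t))$. It is complete if it ends at $(\xi,2m)$.
\end{definition}

Tunnels and prices are from~\cite{DH}. The shortcut curves of $B$ are exactly the polygonal curves from its first to its last point whose vertices appear in order on $f_1,\dots,f_m$. So $\dS(T,B)$ is the smallest price of a complete chain. If three chain points lie on one segment $f_j$, the middle one can be dropped. Hence two points per segment suffice, and the minimum is attained by compactness.

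A subcurve of $T$ is \emph{$\delta$-straight} if it is within Fr\'echet distance $\delta$ of some segment. This property passes to subcurves. We use the following facts throughout; (iii) is the monotonicity lemma of~\cite{DH}.

\begin{observation}\label{obs:basic}
\begin{enumerate}
\item[(i)] $\dF(\overline{pq},\overline{p'q'})=\max(\|p-p'\|,\|q-q'\|)$. In particular, a tunnel between $\delta$-feasible anchors on one edge of $T$ has price at most $\delta$.
\item[(ii)] If $a=(x,p)$, $c=(x'',z)$ and $b=(x',q)$ with $x\le x''\le x'$, then
$\prc(a,b)\le\max(\prc(a,c),\prc(c,b))+\dist(z,\overline{pq})$.
\item[(iii)] A $\delta$-straight subcurve is within Fr\'echet distance $2\delta$ of its chord. A tunnel along it between $\delta$-feasible anchors has price at most $3\delta$.
\end{enumerate}
\end{observation}

\begin{observation}\label{obs:bend}
Let $p=z-ru$ and $q=z+r'u'$ with unit vectors $u,u'$ and $r,r'\ge0$. Then
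\[\dist(z,\overline{pq})\le\min(r,r')\,\|u-u'\|\le4\dist(z,\overline{pq}).\]
\end{observation}
\begin{proof}
Say $r\le r'$. Moving $p$ to $z-ru'$ puts $z$ on the segment, which gives the first inequality. Let $w\in\overline{pq}$ be closest to $z$, let $\eta=\|w-z\|$, and let $t$ be the unit direction of $\overline{pq}$. Then $ru$ is within $\eta$ of $w-p=\|w-p\|t$, so $r\|u-t\|\le2\eta$. Likewise $r'\|u'-t\|\le2\eta$.
\end{proof}

\begin{lemma}[Distance oracle~\cite{DH}]\label{lem:oracle}
For fixed $d$, one can preprocess $T$ in $\eps^{-O(d)}n\log^2n$ time so that the price of any tunnel can be $(1+\eps)$-approximated in $O(\eps^{-2}\log n\log\log n)$ time.
\end{lemma}

The oracle gives a \emph{test at $\pi$}: a tunnel of price at most $\pi$ passes, and a tunnel that passes has price at most $(1+\eps)\pi$. An \emph{$\eta$-grid} is a cubic grid whose cubes have diameter $\eta$.

In both deciders we scale so that $\delta=1$, and we reject at once unless $(0,B(1))$ and $(\xi,B(2m))$ are $1$-feasible. We assume that $\eps$ is below a small constant and prove the factors $3+O(\eps)$ and $1+O(\eps)$. Rescaling $\eps$ then gives the theorems.

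\section{A near-linear time decider}\label{sec:greedy}

\subsection{Description of the algorithm}

The algorithm uses two subroutines, whose proofs follow in Section~\ref{sec:greedytime}. A \emph{horizon} of a position $x$ is a position $\hat x\ge x$ such that $T[x,\hat x]$ is $(1+5\eps)$-straight and $T[x,x']$ is not $1$-straight for any $x'>\hat x$.

\begin{lemma}\label{lem:horizon}
Horizons for a non-decreasing sequence of $O(n)$ positions, given online, can be computed in $O(n\log^2n)$ total time.
\end{lemma}

\begin{lemma}\label{lem:last}
After $O(n\log^2n)$ preprocessing, the following query takes $O(\log^2n)$ time. We are given a $2$-straight subcurve $T[x,\hat x]$ and a segment $f$. Let $X$ be the set of positions in $[x,\hat x]$ at which $T$ is within distance $1$ of $f$. The query either correctly reports $X=\emptyset$, or returns an upper bound $x'\in[x,\hat x]$ of $X$ with $\dist(T(x'),f)\le1+2\eps$.
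\end{lemma}

We start with $x=0$. For $j=1,\dots,m$ we set $y=2j-1$ and perform the following step \emph{twice}.
\begin{quote}
Compute a horizon $\hat x$ of $x$. Apply Lemma~\ref{lem:last} to $T[x,\hat x]$ and the part of $f_j$ from time $y$ on. If it returns $x'$, set $x=x'$, advance $y$ to the first time in $[y,2j]$ with $\|B(y)-T(x)\|\le1+2\eps$, and append $(x,y)$ to the chain.
\end{quote}
In the end we accept if and only if $x=\xi$.

\subsection{Analysis}

\subsubsection{Correctness}

Consecutive anchors of the computed chain are $(1+2\eps)$-feasible and span a $(1+5\eps)$-straight subcurve. By Observation~\ref{obs:basic}(iii), the chain has price at most $3+15\eps$. If the algorithm accepts, appending $(\xi,2m)$ completes the chain within this price.

\begin{lemma}
If $\dS(T,B)\le1$, the algorithm accepts.
\end{lemma}
\begin{proof}
Fix a complete chain $(x_t,y_t)_t$ of price at most $1$ with at most two points per segment. We show by induction that, after $f_j$ has been handled, $x\ge x_t$ for all chain points on $f_1,\dots,f_j$.

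Let $t$ be the first chain point on $f_j$, if there is one. Suppose that $x<x_t$ before the first step. Then $x_{t-1}\le x$ by induction, so $T[x,x_t]$ is $1$-straight and $x_t\le\hat x$. Hence $x_t\in X$. In either case, $x\ge x_t$ after the first step.

Now suppose that point $t+1$ also lies on $f_j$ and that still $x<x_{t+1}$. The shortcut from $B(y_t)$ to $B(y_{t+1})$ is part of $f_j$. So $T(x)$ is within distance $1$ of a point of $f_j$ with time at most $y_{t+1}$. By the choice of $y$ we have $y\le y_{t+1}$. Since $T[x,x_{t+1}]$ is $1$-straight, $x_{t+1}\in X$ in the second step, and afterwards $x\ge x_{t+1}$.
\end{proof}

\subsubsection{Running time}\label{sec:greedytime}

There are $O(n)$ steps, so Theorem~\ref{thm:greedy} follows once the two lemmas are proved.

\begin{proof}[Proof of Lemma~\ref{lem:horizon}]
Call a point of the $\eps$-grid \emph{near} $p$ if it is within distance $1+\eps$ of $p$. We maintain an index $i$ such that $x\le\xi_i$ and $T[x,\xi_i]$ is $(1+\eps)^2$-straight. If a new position $x$ exceeds $\xi_i$, we move $i$ to the first vertex at or after $x$. We then increment $i$ as long as some tunnel from $(x,s)$ to $(\xi_{i+1},t)$, with $s$ near $T(x)$ and $t$ near $v_{i+1}$, passes the test at $1+\eps$. If we reach the last vertex, we return $\xi$. Otherwise $T[x,\xi_{i+1}]$ is not $1$-straight, because the endpoints of a witnessing segment could be rounded to the grid.

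In that case, consider all $s$ near $T(x)$, $z$ near $v_i$ and $g$ near the origin such that the tunnel from $(x,s)$ to $(\xi_i,z)$ passes the test at $1+\eps$. For each triple, compute the largest $x'\in[\xi_i,\xi_{i+1}]$, if any, such that $z$ is within $2\eps$ of the segment from $s$ to $T(x')+g$. Let $\hat x$ be the maximum of these values and $\xi_i$.

By Observation~\ref{obs:basic}(i) and (ii), $T[x,\hat x]$ is $((1+\eps)^2+2\eps)$-straight. Conversely, let $\dF(T[x,x'],\overline{pq})\le1$ with $x'\in[\xi_i,\xi_{i+1}]$, and let $w\in\overline{pq}$ be matched to $v_i$. Rounding $p$, $w$ and $q-T(x')$ gives a triple which shows $\hat x\ge x'$. As $i$ never decreases, there are $O(n)$ tests in total.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:last}]
Build a balanced binary tree on the edges of $T$. For the subcurve $S$ of a node, choose orthonormal coordinates $(s,h)\in\R\times\R^{d-1}$ whose first axis contains the chord of $S$. If $S$ is $2$-straight, then $\|h\|\le4$ on $S$. Let $g$ be a point of the $\eps$-grid in $\R^{d-1}$ with $\|g\|\le4+\eps$. On each edge of $S$, the points with $\|h-g\|\le\eps$ project to an interval of the axis, which we label with the index of the edge. For each $g$ we store the upper envelope of the labels in a range-maximum tree. This takes $O(|S|\log|S|)$ time per node.

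A query subcurve splits into at most two partial edges, which we test directly, and $O(\log n)$ nodes, all of them $2$-straight. For each such node and each $g$, the set $\{s:\dist((s,g),f)\le1+\eps\}$ is an interval, and we find the largest label that meets it. Every edge within distance $1$ of $f$ meets this interval for some $g$. Every edge that meets it is within distance $1+2\eps$ of $f$. On the last edge or partial edge found, we return the last position within distance $1+2\eps$ of $f$.
\end{proof}

\section{The approximation scheme}\label{sec:scheme}

\subsection{Description of the algorithm}

\subparagraph{Classes}
We cut each half of each edge of $T$ into closed intervals. Starting at the vertex with $t_0=0$, we cut at the distances $t_{k+1}=t_k+\eps\max(1,t_k)$ and stop at the midpoint. An edge receives $O(\eps^{-1}\log\Phi)$ intervals. Each has length at most $\eps$, or at most $\eps$ times its distance to either endpoint of the edge. We also cover the unit ball by the $O(\eps^{-d})$ closed cubes of the $\eps$-grid that meet it. An interval $I$ and a cube $Q$ define the \emph{class}
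\[(I,Q)=\{(x,p): x\in I,\ p-T(x)\in Q\}.\]
Every $1$-feasible anchor lies in a class, and every anchor in a class is $(1+\eps)$-feasible.

\subparagraph{Tunnels between different edges}
We encode these by a sparse directed graph on the classes and some auxiliary nodes, called \emph{hubs}. We say that $\alpha$ is \emph{linked} to $\beta$ if there is a path $\alpha\to\text{hub}\to\beta$.

\begin{lemma}\label{lem:links}
In $n(\eps^{-1}\log(n\Phi))^{O(1)}$ time one can build such a graph with the following properties.
\begin{enumerate}
\item[(a)] If $\alpha$ lies on an earlier edge than $\beta$ and $\prc(a,b)\le1$ for some $a\in\alpha$, $b\in\beta$, then $\alpha$ is linked to $\beta$.
\item[(b)] If $\alpha$ is linked to $\beta$, then $\alpha$ lies on an earlier edge and $\prc(a,b)\le1+O(\eps)$ for all $a\in\alpha$, $b\in\beta$.
\end{enumerate}
\end{lemma}

\subparagraph{Tunnels within one edge}
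Here the price is harmless, but the order of the two positions matters. It cannot be rounded away, since intervals may be long. For classes $\alpha,\beta$ on one edge, write $\alpha\preceq\beta$ if the interval of $\alpha$ equals or precedes that of $\beta$. In this case define
\[\nxt(\alpha,\beta,y_0)=\min\{y' : \exists\, x\le x',\ y_0\le y\le y' \text{ with } (x,B(y))\in\alpha,\ (x',B(y'))\in\beta\},\]
where $\min\emptyset=\infty$. The following lemma is proved in Section~\ref{sec:ds}.

\begin{lemma}\label{lem:next}
In the plane, after $O(\eps^{-4}n^{3/2+\gamma})$ preprocessing, $\nxt$ can be evaluated in $O(\sqrt n\log^3n)$ time. In fixed dimension $d$, the two bounds are $\eps^{-O(d)}n^{2-\Omega(1/d)}$ and $n^{1-\Omega(1/d)}$.
\end{lemma}

\subparagraph{Putting things together}
We handle the edges of $T$ in order. For the classes $\alpha$ on the first edge we set $\opn(\alpha)=1$. All other values are given by
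\[\opn(\alpha)=\min_{\alpha'\text{ linked to }\alpha}\rch(\alpha'),\qquad
\rch(\beta)=\min_{\alpha\preceq\beta}\nxt(\alpha,\beta,\opn(\alpha)).\]
We accept if and only if $\rch(\beta)<\infty$ for some class $\beta$ on the last edge.

\subsection{Analysis}

\subsubsection{Correctness}

We first show that the anchors of a class are interchangeable, although they may be far apart.

\begin{lemma}\label{lem:exchange}
Let $a,a'$ lie in the same class on $e_i$, and let $b$ be an anchor with position at least $\xi_i$. If $\prc(a,b)\le\pi$ with $\pi\ge1$, then $\prc(a',b)\le(1+5\eps)\pi$. The symmetric statement holds for the end of a tunnel.
\end{lemma}
\begin{proof}
Let $a=(x,p)$, $a'=(x',p')$, $b=(x_b,q)$ and $D=T(x')-T(x)$. Then $\|p'-p-D\|\le\eps$. If $\|D\|\le\eps$, the subcurve moves by at most $\eps$ and the shortcut by at most $2\eps$ in Fr\'echet distance, and we are done.

Otherwise $D=\lambda(v_i-T(x))$ with $|\lambda|\le\eps$. Let $w\in\overline{pq}$ be matched to $v_i$, and put $p''=p+\lambda(w-p)$. Then $w$ lies on $\overline{p''q}$, and
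\[p''-T(x')=(1-\lambda)(p-T(x))+\lambda(w-v_i)\]
has norm at most $(1+2\eps)\pi$. Match $\overline{p''w}$ to $T[x',\xi_i]$ and keep the rest of the matching. This gives $\prc((x',p''),b)\le(1+2\eps)\pi$. Finally, $p''-p-D=\lambda((w-v_i)-(p-T(x)))$, so $\|p'-p''\|\le2\eps\pi+\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:links}]
Fix a representative anchor in each class, and let $\pi_0=(1+5\eps)^2$. Build a balanced binary tree on the edges of $T$. Consider an inner node, the vertex $v_i$ separating its children, and a point $z$ of the $\eps$-grid within distance $\pi_0+\eps$ of $v_i$. A class in the left or right child is \emph{eligible} if the tunnel between its representative and $(\xi_i,z)$ passes the test at $\pi_0+\eps$. Write the point of the representative as $z-ru$ for a left class and as $z+ru$ for a right class, with $r\ge0$ and $\|u\|=1$. We call $r$ its length and $u$ its direction. All lengths are at most $\eps2^K$ for some $K=O(\log(n\Phi/\eps))$.

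For $0\le k\le K$ and a point $g$ of the $2^{-k}$-grid, consider the eligible classes with $\|u-g\|\le9\cdot2^{-k}$. We create two hubs. The first has arcs from those left classes that have $r\le\eps2^k$ and arcs to all those right classes. For the second, the length condition is imposed on the right classes instead. A class has $O(K)$ arcs for each of $O(\eps^{-d}\log n)$ pairs $(v_i,z)$. We only create hubs that have an arc, and identify them by sorting. This gives the running time.

(a) By Lemma~\ref{lem:exchange}, the tunnel between the representatives has price at most $\pi_0$. Let $\overline{pq}$ be its shortcut, and take the tree node that separates $\alpha$ from $\beta$. Round the point of $\overline{pq}$ matched to $v_i$ to a grid point $z$. Both classes are eligible. By Observation~\ref{obs:bend}, their lengths and directions satisfy $\min(r,r')\|u-u'\|\le4\eps$. Let $k\ge0$ be minimal with $\min(r,r')\le\eps2^k$. Then $\|u-u'\|\le8\cdot2^{-k}$; for $k=0$ this is trivial. Rounding $u$ to $g$ gives a hub that links $\alpha$ to $\beta$.

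(b) For linked classes, $\min(r,r')\le\eps2^k$ and $\|u-u'\|\le18\cdot2^{-k}$. Hence $\dist(z,\overline{pq})\le18\eps$ by Observation~\ref{obs:bend}. By Observation~\ref{obs:basic}(ii), the tunnel between the representatives has price at most $(1+\eps)(\pi_0+\eps)+18\eps$. Now apply Lemma~\ref{lem:exchange} at both ends.
\end{proof}

\begin{lemma}
If the algorithm accepts, then $\dS(T,B)\le1+O(\eps)$. If $\dS(T,B)\le1$, then it accepts.
\end{lemma}
\begin{proof}
We claim that whenever $\rch(\beta)<\infty$, some chain of price $1+O(\eps)$ ends in $\beta$ at time $\rch(\beta)$. Let $\alpha$ attain the minimum defining $\rch(\beta)$. Take the chain for the class $\alpha'$ defining $\opn(\alpha)$, or the single point $(0,1)$ on the first edge. Append the two points witnessing $\nxt$. By Lemma~\ref{lem:links}(b) and Observation~\ref{obs:basic}(i), both new tunnels have price $1+O(\eps)$. The price of a chain is a maximum, so errors do not accumulate. A chain ending on the last edge can be completed by $(\xi,2m)$.

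Conversely, fix a complete chain $(x_t,y_t)_t$ of price at most $1$. Assign each point to a class $\alpha_t$ containing its anchor, always using the first interval that contains $x_t$. We show $\rch(\alpha_t)\le y_t$ by induction. Let $t_0$ be the first point assigned to the same edge as $t$. Then $\opn(\alpha_{t_0})\le y_{t_0}$: this is trivial on the first edge, and otherwise $\alpha_{t_0-1}$ is linked to $\alpha_{t_0}$. The points $t_0$ and $t$ now witness $\nxt(\alpha_{t_0},\alpha_t,\opn(\alpha_{t_0}))\le y_t$. The last point lies on the last edge, so the algorithm accepts.
\end{proof}

\subsubsection{Running time}

All in-neighbours of a hub lie on earlier edges than all of its out-neighbours. So the minimum over the in-neighbours is computed once per hub, and the values $\opn$ cost time linear in the size of the graph. In the plane there are $O(n\eps^{-6}\log^2\Phi)$ evaluations of $\nxt$, and in dimension $d$ there are $\eps^{-O(d)}n\log^2\Phi$. Theorem~\ref{thm:scheme} follows from Lemmas~\ref{lem:links} and~\ref{lem:next}.

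\section{A data structure for ordered hits}\label{sec:ds}

We now prove Lemma~\ref{lem:next}, first in the plane. If $\alpha\preceq\beta$ have different intervals, then $\nxt(\alpha,\beta,y_0)=\nxt(\beta,\beta,\nxt(\alpha,\alpha,y_0))$. So let $\alpha=(I,Q)$ and $\beta=(I,Q')$. We build one structure for each of the $O(\eps^{-4})$ pairs $(Q,Q')$, and the query is the segment $\sigma=T(I)$. By keeping four rotated copies, we may assume that $\sigma$ is non-vertical and directed to the right.

A \emph{red hit} is a pair $(z,y)$ with $z\in\sigma$ and $z\in B(y)-Q$. A \emph{blue hit} is defined in the same way with $Q'$. An \emph{ordered pair} consists of a red hit $(z,y)$ and a blue hit $(z',y')$ such that $z$ is not to the right of $z'$ and $y\le y'$. The hits of $f_j$ lie in the convex polygons $R_j=f_j-Q$ and $R'_j=f_j-Q'$, which have at most six sides.

\begin{definition}[Summary]
The summary of a set of segments $f_j$ on $\sigma$ is the symbol $\top$ if their hits contain an ordered pair. Otherwise it consists of four numbers, possibly infinite: the smallest abscissa and the smallest time of a red hit, and the largest abscissa and the largest time of a blue hit.
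\end{definition}

We use cuttings in the following standard form. A \emph{cell} is a relatively open pseudo-trapezoid, arc or point of constant complexity, possibly unbounded. Signs take values in $\{-,0,+\}$.

\begin{lemma}[Cuttings~\cite{Cla,AM}]\label{lem:cut}
Let $F_1,F_2$ be finite families of bivariate polynomials of bounded degree, let $\tau$ be a cell, and let $r\ge2$ be a constant. In linear time one can partition $\tau$ into $O(r^2\log^2r)$ cells such that, on each of them, all but at most $|F_i|/r$ members of $F_i$ have constant sign, for $i=1,2$. If the polynomials are linear and $\tau$ is convex and polygonal, then so are the cells.
\end{lemma}

(For two families, take the vertical decomposition of the union of two nets.) Our objects have $O(1)$ polynomials each. Increasing $r$ by a constant factor, we can therefore ensure that at most a $1/r$ fraction of the \emph{objects} have a polynomial of non-constant sign. We fix $r$ so large that this takes at most $r^{2+\gamma/2}$ cells.

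\subsection{Queries with lines}

\begin{lemma}\label{lem:lines}
Let $S$ be a set of $s$ segments $f_j$ and let $\Delta$ be a closed convex region with $O(1)$ sides. After $O(s^{2+\gamma})$ preprocessing, the summary of $S$ on $\ell\cap\Delta$ can be found in $O(\log^2s)$ time for any non-vertical line $\ell$.
\end{lemma}
\begin{proof}
Clip all polygons to $\Delta$, and identify a line with its two coefficients.

\emph{Single segments.} Consider three conditions: $\ell$ meets $R_j$; $\ell$ meets $R'_j$; and $f_j$ alone has an ordered pair. By quantifier elimination, each depends only on the signs of $O(1)$ polynomials of bounded degree. Apply Lemma~\ref{lem:cut} recursively, passing a segment to a child cell only if one of its signs is not constant there. Among the segments not passed on, the child records the first that satisfies the first condition, the last that satisfies the second, and whether any satisfies the third. This takes $O(s^{2+\gamma})$ time. One root-to-leaf path yields the two extreme times and detects ordered pairs on a single segment.

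\emph{Conflicts.} List the polygons, now called \emph{items}, by increasing $j$, with the blue item $R'_j$ directly before the red item $R_j$. The \emph{value} of an item met by $\ell$ is the abscissa of its leftmost point on $\ell$ if it is red, and of its rightmost point if it is blue. A \emph{conflict} is a red item together with a later blue item of at least the same value. Conflicts correspond exactly to ordered pairs on two different segments. It remains to detect a conflict or to find the smallest red and the largest blue value.

We build a second tree of cells. Each node has a cell $\tau$ of lines and a sublist $\Sigma$ of items, and it may report a conflict. The root has all lines and all items. We maintain the following invariant. If $\ell\in\tau$ and no proper ancestor reports a conflict for $\ell$, then $\Sigma$ has the same two extreme values as the full list, and it has a conflict if and only if the full list does.

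An item is \emph{resolved} if each of its vertices lies above all, on all, or below all lines of $\tau$. A resolved item is met by all lines of $\tau$ or by none, and we delete those met by none. For each remaining resolved item, the point defining its value is either a fixed vertex, or lies on a fixed side that all $\ell\in\tau$ cross in the same direction. Take the vertical line through that vertex, or the line supporting that side. Let $H$ be the open half-plane bounded by it that contains the part of $\ell$ to the left (for a red item) or to the right (for a blue item) of the defining point. Then $H$ is the same for all $\ell\in\tau$. A \emph{run} is a maximal block of consecutive resolved items in $\Sigma$.

\emph{Conflicts inside a run.} Halve each run recursively. Each split gives a pair $(A,C)$, where $A$ contains the red items of the first half and $C$ the blue items of the second. We keep the pairs in which both are non-empty. Their total size is $O(|\Sigma|\log|\Sigma|)$. There is no conflict in $A\times C$ if and only if all values in $C$ are smaller than all values in $A$. This holds if and only if $\ell$ meets the open convex polygon $P$ obtained by intersecting the half-planes $H$ of $A\cup C$.

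The line $Y=aX+b$ meets $P$ if and only if $\inf_P(Y-aX)<b<\sup_P(Y-aX)$. Both bounds are piecewise linear functions of $a$, possibly infinite, with $O(|A|+|C|)$ pieces. We store the upper envelope of all lower bounds and the lower envelope of all upper bounds. This takes $|\Sigma|\log^{O(1)}|\Sigma|$ time. The node can then report in $O(\log s)$ time whether some run contains a conflict.

\emph{Pruning the runs.} Intersect the half-planes of the red items of one run, if it has any. The boundary of the intersection is a convex chain. Every $\ell\in\tau$ crosses it exactly once, at the smallest red value of the run. Traversed counterclockwise, the chain passes from below $\ell$ to above $\ell$. The blue items give a chain with the symmetric properties. All chains together have at most $|\Sigma|$ vertices.

We apply Lemma~\ref{lem:cut} to $\tau$, with one family for the unresolved items and one for the chain vertices. Let $\tau'$ be a child cell, and suppose that $t$ vertices of a chain do not keep their side on $\tau'$. The vertices below all lines of $\tau'$ and those above all lines of $\tau'$ form the two ends of the chain. So all crossings lie on at most $t+1$ consecutive sides. The child keeps one item for each of these sides, for every chain, and all items that are unresolved on $\tau$.

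If no run contains a conflict, then in any conflict each resolved item can be replaced by the extreme item of the same colour in its run. Such an item is kept, and the order of the two items is unchanged. This proves the invariant.

\emph{Size.} Let $w_k=2s/r^k$. We stop at the first depth with $w_k<1$. A node at depth $k$ has at most $w_k$ unresolved items, and hence at most $w_k+1$ runs. For an inner node $w_k\ge1$, so a child has at most
\[w_k+|\Sigma|/r+2(w_k+1)\le|\Sigma|/r+5w_k\]
items. By induction, lists at depth $k$ have length at most $(1+5kr)w_k$. There are at most $r^{(2+\gamma/2)k}$ nodes at depth $k$, so preprocessing takes $O(s^{2+\gamma})$ time. A query follows one path and scans the $O(\log s)$ items of the leaf.
\end{proof}

\subsection{Queries with segments}

\begin{lemma}\label{lem:segments}
A set $S$ of $s$ segments $f_j$ can be preprocessed in $O(s^{2+\gamma})$ time so that its summary on any query segment $\sigma$ can be found in $O(\log^3s)$ time.
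\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:cut} recursively in the primal plane, to the lines supporting the sides of the polygons. A node has a convex cell $\Delta$ and a set $S_\Delta$, which is $S$ at the root. A child cell $\Delta'$ inherits the segments that have a line of non-constant sign on $\Delta'$. Each polygon of the other segments contains $\Delta'$ or misses it. Of those segments, the child inherits only the first with $\Delta'\subseteq R_j$ and the last with $\Delta'\subseteq R'_j$. By induction, for every red hit of $S$ at a point of $\Delta$, the set $S_\Delta$ has a red hit at the same point that is not later. Likewise it has a blue hit that is not earlier for every blue hit.

The sets at depth $k$ have size at most $s/r^k+4$, and we stop at depth $\lceil\log_rs\rceil$. At each node we build the structure of Lemma~\ref{lem:lines} for $S_\Delta$ and the closure of $\Delta$. The total time is $O(\sum_kr^{(2+\gamma/2)k}(s/r^k+4)^{2+\gamma})=O(s^{2+\gamma})$.

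Let $\ell$ support $\sigma$. Starting at the root, we visit the cells that meet $\sigma$, but descend only from cells that contain an endpoint of $\sigma$. This partitions $\sigma$ into $O(\log s)$ pieces $\sigma\cap\Delta$. If $\Delta$ contains no endpoint, then the piece equals $\ell\cap\Delta$ by convexity, and Lemma~\ref{lem:lines} gives the summary of $S_\Delta$ on its closure. Otherwise $\Delta$ is a leaf, and we compute this summary directly.

All hits accounted for are hits of $S$ on $\sigma$. By the property above, $S$ has an ordered pair if and only if some piece has summary $\top$, or the smallest red time of a piece is at most the largest blue time of a piece to its right. Otherwise the four numbers are the extremes over all pieces.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:next}]
Split $f_1,\dots,f_m$ into blocks of $s=\lceil\sqrt n\rceil$ consecutive segments, and apply Lemma~\ref{lem:segments} to each block. Summaries of consecutive time ranges can be merged in constant time: there is an ordered pair if one range has one, or if the smallest red abscissa of the first is at most the largest blue abscissa of the second.

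Starting at time $y_0$, we merge single segments up to the next block boundary, and then whole blocks, until the result would become $\top$. We go through that last block segment by segment. On the segment at which $\top$ first appears, $y'$ is the smaller of two values, each given by a linear program of constant size. One is the earliest blue hit that is not to the left of the leftmost previous red hit. The other is the earliest end of an ordered pair on this segment. The query takes $O(s+(n/s)\log^3s)$ time.

In dimension $d$ we use the position along $\sigma$ as the abscissa. Whether the summary of a block is $\top$, and which segments attain its extremes, depends on $O(s^2)$ constant-size conditions on pairs of segments. So it is determined by the signs of $O(s^2)$ polynomials of bounded degree in the $2d$ coordinates of $\sigma$. Point location among these takes $s^{O(d)}$ preprocessing and $O(\log s)$ query time~\cite{CEGS}. We choose $s=n^{c/d}$ for a small constant $c>0$.
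\end{proof}

\section{Approximating the value}\label{sec:value}

\begin{lemma}\label{lem:gap}
For integer coordinates bounded by $U\ge 2$ in fixed dimension, $\dS(T,B)=0$ or $\dS(T,B)\ge U^{-O(1)}/n$.
\end{lemma}
\begin{proof}
Let $V$ consist of the vertices of both curves and all points that are the unique intersection of two edges. It cuts the edges into \emph{pieces}, and distinct pieces meet only in common endpoints. The points of $V$ are rational with numerators and denominators $U^{O(1)}$. So there is a number $\mu=U^{-O(1)}\le1$ that is a lower bound on all non-zero distances among pieces and points of $V$, and on all angles between distinct pieces with a common endpoint. We may also assume $\|u-u'\|\ge\mu$ at every \emph{corner} of $T$, that is, at every vertex whose incident unit directions $u,u'$ differ.

Suppose that a complete chain with at most $2n$ points has price $\delta\le\mu^2/(100n)$. In the middle third of each piece, choose a cut point at distance more than $2\delta$ from every $T(x_t)$. This is possible because $8n\delta<\mu/3$. Snap every other point of the piece to the endpoint on its side of the cut. Snapping fixes $V$ and maps each edge monotonically into itself. So snapping all $T(x_t)$ and $B(y_t)$ gives another complete chain.

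The points $T(x_t)$ and $B(y_t)$ snap to the same point. If they lie on one piece, its cut point is not between them. Otherwise their pieces share an endpoint, and both points are within $2\delta/\mu<\mu/3$ of it.

Next, let $v_i$ be a corner with $x_t\le\xi_i\le x_{t+1}$. If both $x_t$ and $x_{t+1}$ differ from $\xi_i$ by at least $\mu/3$, then $T[\xi_i-\mu/3,\xi_i+\mu/3]$ is $\delta$-straight. Observations~\ref{obs:basic}(iii) and~\ref{obs:bend} give $\mu^2/3\le8\delta$, a contradiction. So one of them snaps to $\xi_i$. Hence $T$ is a segment between consecutive points of the new chain, and this chain has price $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:value}]
Let $\delta_0$ be the bound of Lemma~\ref{lem:gap}. If a decider with factor $\alpha<4$ accepts $\delta_0/4$, the distance is $0$. Otherwise, as it accepts every $\delta\ge2U\sqrt d$, a binary search over the values $(1+\eps)^k\delta_0/4$ finds a rejected $\delta$ such that $(1+\eps)\delta$ is accepted. Then $\delta<\dS(T,B)\le\alpha(1+\eps)\delta$. This takes $O(\log(\eps^{-1}\log(nU)))$ calls, each with $\log\Phi=O(\log(nU))$.
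\end{proof}

\section{Hardness}\label{sec:hard}

We use Negative Triangle in its standard tripartite form. We are given $N\times N$ matrices $A_1,A_2,A_3$ with $N\ge2$ and integer entries in $[-W,W]$, where $1\le W\le N^{O(1)}$. The question is whether $A_1[u,k]+A_2[v,k]+A_3[u,v]<0$ for some $u,v,k$.

\subsection{General idea}

The target curve follows a long track. Its twists force a shortcut curve to stay in one of two lanes. The early part of $B$ offers only the first lane, and the late part offers only the second. A shortcut curve therefore has to change lanes using the middle part of $B$. This is possible exactly if the middle part crosses some short stretch of the track twice, the second time further ahead. The middle part contains $2N^2$ lines that encode $A_1$ and $A_2$. The track spirals through their arrangement and encodes $A_3$.

\subsection{Construction}

Let $\theta>0$ be a sufficiently small absolute constant such that $\pi/\theta$ is an integer. Constants in $O(\theta)$ are absolute. Put
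\[g=1000W,\qquad w=(N+1)g+200N^2,\qquad L=w/\theta,\qquad \Lambda=100L/\theta.\]

\subsubsection{The track}

The track is a polygonal path $c_0,\dots,c_K$, some of whose vertices are \emph{gates}. For each integer $-N<j<N$ it has a \emph{row} that runs from $(-2N\Lambda,j\Lambda)$ to $(6N\Lambda,j\Lambda)$.

For all $-N\le i\le3N$ with $i\equiv j\pmod2$, the row has a \emph{grid gate} at $(i\Lambda,j\Lambda+t)$. Here $t=-100A_3[u,v]$ if $(i,j)=(u+v,u-v)$ for some $1\le u,v\le N$, and $t=0$ otherwise. The two neighbours of a grid gate lie at the same height as the gate, at distance $\Lambda/2$. Horizontally midway between consecutive grid gates there is one more vertex, at height $j\Lambda+\theta\Lambda/6$. Consecutive grid gates are thus four edges apart. The rest of the row is horizontal and has an \emph{exit gate} at $(5N\Lambda,j\Lambda)$.

We join row $j$ to row $j+1$ clockwise, by a half-circle around $(6N\Lambda,-2N\Lambda)$, a leftward edge at height $-(4N+j)\Lambda$, and a half-circle around $(-2N\Lambda,-2N\Lambda+\Lambda/2)$. Each half-circle is replaced by $\pi/\theta$ equal chords. The result is a spiral with $K=O(N^2)$ edges and the following properties.
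\begin{itemize}
\item Edges have length at least $L$, and non-adjacent edges are at distance at least $L$.
\item Every turning angle is $0$ or lies in $[\theta/4,\theta]$.
\item Gates have turning angle $0$, and no two gates are adjacent.
\end{itemize}

At each vertex $c_i$ we use local orthonormal coordinates $(s,h)$ with origin $c_i$. The $s$-axis points along the outgoing edge, or along the incoming edge for $i=K$. The \emph{height} $h$ increases to the left of the track for even $i$ and to the right for odd $i$. Going through the rows in order, we bisect the first edge of the row and the edge entering the exit gate where necessary. In this way we arrange that $h$ increases downwards at all grid gates and upwards at all exit gates.

\subsubsection{The target curve}

Let $z_i$ be the midpoint and $u_i$ the unit direction of $c_ic_{i+1}$. The curve $T$ visits $c_i,\ z_i+u_i,\ z_i-u_i,\ c_{i+1}$ for $i=0,\dots,K-1$. So it follows the track, with one twist on each edge.

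\subsubsection{The base curve}

Let $w_i=w$ at gates, $w_0=w_K=0$, and $w_i=10$ otherwise. In the coordinates of $c_i$ we define three segments:
\begin{itemize}
\item for $i<K$, the \emph{early spike} $E_i$ from $(w_i,5)$ to its tip $(w_i,\frac12)$;
\item for $i>0$, the \emph{late spike} $F_i$ from $(-w_i,-5)$ to its tip $(-w_i,-\frac12)$;
\item the \emph{rung} $Z_i$ between $(0,-5)$ and $(0,5)$.
\end{itemize}
The curve $B$ consists of an early, a middle and a late part.

The early part starts at the tip of $E_0$ and visits $E_1,\dots,E_{K-1}$ in order, each time going to the tip and back. Between $E_i$ and $E_{i+1}$ it changes sides along the rung $Z_{i+2}$. The late part visits $F_1,\dots,F_K$ in order and ends at the tip of $F_K$. Between $F_i$ and $F_{i+1}$ it changes sides along $Z_{i-1}$.

The middle part uses the following lines, for $1\le u,v,k\le N$, in global coordinates $(X,Y)$:
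\begin{align*}
\ell_{u,k}&:\ X+Y=2u\Lambda-kg+200A_1[u,k]+100,\\
\ell'_{v,k}&:\ X-Y=2v\Lambda-kg-200A_2[v,k].
\end{align*}
Sort them by increasing $k$, and for equal $k$ put all $\ell_{u,k}$ before all $\ell'_{v,k}$. For $q=1,\dots,2N^2$, the curve descends along the $q$th line from $Y=N\Lambda$ to $Y=-N\Lambda$. It then moves horizontally to $X=5N\Lambda-100q$, ascends to $Y=N\Lambda$, and moves horizontally to the next line.

All remaining connections run alongside the track and stay at distance at least $3$ from it. A connection between a spike and a rung needs $O(1)$ edges. Each of the two connections between the three parts needs $O(K)$ edges, since the track is a simple path and we can walk around it. So $B$ has $O(N^2)$ vertices.

The middle part comes within distance $3$ of the track only where it crosses it next to a gate. We call such a crossing a \emph{pass}, and its $s$-coordinate at $h=0$ its \emph{position}. Passes meet the track at an angle of at least $45^\circ$ and run in the direction of increasing $h$. A \emph{forward pair} consists of two passes at one gate of which the later has the larger position.

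\subsection{Correctness}

\begin{lemma}\label{lem:pairs}
All positions have absolute value at most $w-100$, and positions at one gate differ by at least $100$. There is a forward pair if and only if there is a negative triangle.
\end{lemma}
\begin{proof}
At an exit gate the positions are $-100q$, which decrease over time. The line $\ell_{u,k}$ crosses row $j$ at the grid gate $i=2u-j$, in position $-kg+200A_1[u,k]+100-t$. The line $\ell'_{v,k}$ crosses it at $i=2v+j$, in position $-kg-200A_2[v,k]+t$. So a grid gate sees at most one value of $u$ and one value of $v$.

Both positions are within $300W+100$ of $-kg$. Hence a pass with larger $k$ has a position that is smaller by at least $200$. Two passes with the same $k$ share a gate exactly when $(i,j)=(u+v,u-v)$. In that case, the position of the earlier pass minus that of the later one is
\[200\,(A_1[u,k]+A_2[v,k]+A_3[u,v])+100.\]
This has absolute value at least $100$, and it is negative if and only if the triangle is.
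\end{proof}

\begin{lemma}\label{lem:yes}
If there is a forward pair, then $\dS(T,B)\le1+O(\theta)$.
\end{lemma}
\begin{proof}
Let the pair be at the gate $c_i$. Take the tips of $E_0,\dots,E_{i-1}$, the point with $h=\frac12$ on the first pass, the point with $h=-\frac12$ on the second pass, and the tips of $F_{i+1},\dots,F_K$. They appear in this order on $B$. Match a point with local coordinates $(s,h)$ to the point of $T$ at signed arc length $s$ from its track vertex. The tunnel between the two passes has price $\frac12$.

Every other tunnel joins points of equal height $\pm\frac12$ at consecutive vertices $c_j,c_{j+1}$. Use the coordinates of $c_j$. The shortcut runs from height $\pm\frac12$ to height $\mp\frac12+O(\theta)$, and the subcurve of $T$ has height $O(\theta)$. This is because each of the two vertices has turning angle $0$ or $|s|\le10$. As $w/L=\theta$, the shortcut passes $z_j$ at height $O(\theta)$. Match points of equal $s$-coordinate, up to $O(\theta)$ at the ends, but let the shortcut wait next to $z_j$ while $T$ goes from $z_j$ via $z_j+u_j$ and $z_j-u_j$ back to $z_j$. The price is at most $1+O(\theta)$.
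\end{proof}

For the converse, fix a complete chain of price at most $\rho=1.002$. Each of its points lies on a spike, rung or pass at some $c_i$. We say that it lies in \emph{station} $i$. It has $|s|\le w$ and $|h|\le1.1$, and it is matched to the part of $T$ between the twists next to $c_i$. There $T$ moves in the direction of increasing $s$. So stations are visited in order, and
\begin{equation}\label{eq:mono}
\text{within one station, $s$ cannot decrease by more than $3$.}
\end{equation}

\begin{lemma}\label{lem:lane}
Let consecutive chain points lie in stations $i<i'$ and have heights $h,h'$. If $\max(|h|,|h'|)\ge\frac13$, then $i'=i+1$ and $|h-h'|\le0.14$.
\end{lemma}
\begin{proof}
The shortcut starts within $w+2$ of $c_i$ and passes within $\rho$ of $z_i+u_i$. So its direction is within $O(\theta)$ of $u_i$. Let $a$ and $b$ be its points matched to $z_i+u_i$ and $z_i-u_i$. Since $a$ does not come after $b$, we have $\langle a-z_i,u_i\rangle\le0$ or $\langle b-z_i,u_i\rangle\ge0$. In the first case $\|a-z_i\|^2+1\le\rho^2$, and in the second case $\|b-z_i\|^2+1\le\rho^2$. Hence the shortcut passes within $0.064$ of $z_i$.

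By similar triangles, its supporting line has height $-h+\eta$ at all points within distance $O(w)$ of $c_{i+1}$, where $|\eta|\le0.128+O(\theta)$ and height is measured in the coordinates of $c_i$. If $i'=i+1$, the endpoint has height $-h'+O(\theta)$ in these coordinates, so $|h-h'|\le0.14$.

Suppose that $i'\ge i+2$. By the same argument the shortcut also passes within $0.064$ of $z_{i+1}$, and in between it passes within $\rho$ of $c_{i+1}$. So $\dist(c_{i+1},\overline{z_iz_{i+1}})\le1.1$, and Observation~\ref{obs:bend} gives $\frac L2\|u_i-u_{i+1}\|\le4.4$. A non-zero turning angle would make the left side at least $w/10\ge10$. Hence $u_i=u_{i+1}$, and the shortcut passes $c_{i+1}$ at absolute height at most $0.064$. This gives $|h|\le0.192+O(\theta)<\frac13$. The same argument with both curves reversed gives $|h'|<\frac13$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:no}
If there is no forward pair, then $\dS(T,B)>1.002$.
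\end{lemma}
\begin{proof}
Suppose that a chain as above exists. Let $b$ be its first point on the late part of $B$, and let $a$ be the predecessor of $b$.

We claim that every point up to $a$ lies on an early spike or a pass and has $h>\frac13$. This holds for the first point. Let it hold for a point $p$ in station $i$, and let $p'\ne b$ be the next point. By Lemma~\ref{lem:lane}, $p'$ lies in station $i$ or $i+1$. The early part uses the rungs of these stations only before it visits $E_i$, so $p'$ is not on a rung. If $p'$ is on an early spike, it has $h\ge\frac12$. If it is on a pass in station $i+1$, then $c_i$ is not a gate. So $p$ is on a spike, and $p'$ has $h\ge\frac12-0.14>\frac13$. Finally, let $p'$ be on a pass in station $i$. By \eqref{eq:mono}, Lemma~\ref{lem:pairs} and the absence of forward pairs, $p$ is neither on $E_i$ nor on an earlier pass. So both points are on the same pass, along which $h$ increases. This proves the claim.

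Next, every point from $b$ on lies on a late spike. We argue backwards from the tip of $F_K$. If a point lies on $F_i$, its predecessor lies in station $i$ or $i-1$ by Lemma~\ref{lem:lane}. The late part uses the rungs of these stations only after it visits $F_i$. So a predecessor on the late part is on a late spike.

Thus $a$ has $h>\frac13$ and $b$ has $h\le-\frac12$. By Lemma~\ref{lem:lane} they lie in the same station $i$, and $0<i<K$. But the $s$-coordinate of $F_i$ is at least $20$ smaller than that of $a$. This contradicts \eqref{eq:mono}.
\end{proof}

\subsection{Size of coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $\theta$ so small that the bound of Lemma~\ref{lem:yes} is at most $1.0005$. By Lemmas~\ref{lem:pairs}, \ref{lem:yes} and~\ref{lem:no}, the distance is at most $1.0005$ if there is a negative triangle, and exceeds $1.002$ otherwise. Both curves have $O(N^2)$ vertices, with coordinates in $O(N\Lambda)=N^{O(1)}$.

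Move each vertex by at most $10^{-5}$ to a point of $10^{-6}\mathbb Z^2$. Such a point can be computed in polylogarithmic time. Every point of either curve moves by at most $10^{-5}$, so the distance changes by at most $2\cdot10^{-5}$. The ratio between the two cases remains above $1.001$. Scaling by $10^6$ makes all coordinates integers.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} P.~K. Agarwal and J.~Matou\v{s}ek. On range searching with semialgebraic sets. \emph{Discrete Comput. Geom.} 11, 1994.
\bibitem{AV} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{AG} H.~Alt and M.~Godau. Computing the Fr\'echet distance between two polygonal curves. \emph{Int. J. Comput. Geom. Appl.} 5, 1995.
\bibitem{AFKKS} R.~Ben Avraham, O.~Filtser, H.~Kaplan, M.~J. Katz and M.~Sharir. The discrete and semicontinuous Fr\'echet distance with shortcuts via approximate distance counting and selection. \emph{ACM Trans. Algorithms} 11(4), 2015.
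\bibitem{Bri} K.~Bringmann. Why walking the dog takes time: Fr\'echet distance has no strongly subquadratic algorithms unless SETH fails. \emph{FOCS}, 2014.
\bibitem{BOS} K.~Buchin, T.~Ophelders and B.~Speckmann. SETH says: weak Fr\'echet distance is faster, but only if it is continuous and in one dimension. \emph{SODA}, 2019.
\bibitem{BDS} M.~Buchin, A.~Driemel and B.~Speckmann. Computing the Fr\'echet distance with shortcuts is NP-hard. \emph{SoCG}, 2014. arXiv:1307.2097.
\bibitem{CEGS} B.~Chazelle, H.~Edelsbrunner, L.~J. Guibas and M.~Sharir. A singly exponential stratification scheme for real semi-algebraic varieties and its applications. \emph{Theoret. Comput. Sci.} 84, 1991.
\bibitem{CHZ} S.-W. Cheng, H.~Huang and S.~Zhang. Constant approximation of Fr\'echet distance in strongly subquadratic time. \emph{STOC}, 2025.
\bibitem{Cla} K.~L. Clarkson. New applications of random sampling in computational geometry. \emph{Discrete Comput. Geom.} 2, 1987.
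\bibitem{CD} J.~Conradi and A.~Driemel. On computing the $k$-shortcut Fr\'echet distance. \emph{ICALP}, 2022. arXiv:2202.11534.
\bibitem{DH} A.~Driemel and S.~Har-Peled. Jaywalking your dog: computing the Fr\'echet distance with shortcuts. \emph{SIAM J. Comput.} 42(5), 2013. arXiv:1107.1720.
\bibitem{EZ} I.~B. Essayag and A.~L. Zabokritskiy. Faster deterministic all-pairs shortest paths with real edge weights. arXiv:2611.17215, 2026.
\bibitem{HO} T.~van der Horst and T.~Ophelders. A strongly-subquadratic $(3+\eps)$-approximation for the Fr\'echet distance for paths in metric spaces. \emph{ESA}, 2026. arXiv:2607.08893.
\bibitem{HWZ} H.~Huang, Z.~Wang and S.~Zhang. Constant approximation of Fr\'echet distance in near-linear time. arXiv:2611.00240, 2026.
\bibitem{VW} V.~Vassilevska Williams and R.~R. Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{J. ACM} 65(5), 2018.
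\end{thebibliography}

\end{document}
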